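\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\gamma}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title[Asymptotic cones of $3$-manifold groups]{A direct proof that $3$-manifold groups have unique asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Sisto's theorem that the asymptotic cones of non-geometric graph manifold groups form a single bilipschitz class. Each cone is presented as a quotient of a real tree, with an explicit distance formula, and two such trees are matched by one back-and-forth argument. Cut-points and tree-graded spaces play no role in this.

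As in Sisto's paper, it follows that the fundamental group of a compact orientable $3$-manifold with empty or toral boundary has only one asymptotic cone up to bilipschitz equivalence.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotic cone \cite{Gr,vDW} is a limit of rescaled copies of a group, taken along an ultrafilter. Different ultrafilters or scales can produce non-homeomorphic limits \cite{TV,DS,KSTT}. Let us say that a finitely generated group has \emph{unique cones} if any two of its asymptotic cones are bilipschitz equivalent. Nilpotent groups \cite{Pa} and hyperbolic groups \cite{DP} have unique cones, and Sisto \cite{Si1} proved that $3$-manifold groups do too. Casals-Ruiz, Hagen and Kazachkov \cite{CHK} have since developed a theory of real cubings that gives uniqueness for various hierarchically hyperbolic groups.

The substance of Sisto's theorem is the case of graph manifolds. He constructs a family of quasi-geodesics and uses them to find the maximal subsets of a cone that have no cut-points. He then identifies these subsets by Zorn's Lemma, using a strengthened uniqueness theorem for tree-graded spaces that is extracted from a proof in \cite{Si2}. Finally he applies the theorem of \cite{Si2} that these subsets determine the cone.

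We replace all of this by one tree and one extension lemma. The universal cover of a graph manifold is modelled on a space $X$ glued from copies of $(\text{tree})\times\R$. One horizontal slice from each copy, suitably chosen, gives a tree $W$ that is coarsely dense in $X$. The metric on a cone of $X$ can be read off from the cone of $W$ and a family of lines in it. So the whole comparison takes place in real trees, where an isometry can be extended by attaching a branch.

Several ingredients are borrowed. Hume and Sisto \cite{HS} replaced the base surfaces by trees and used horizontal paths in order to embed graph manifolds in products of trees. Extending an isometry into an unused direction is the standard way to recognize universal real trees \cite{MNO,DP}. Osin and Sapir \cite{OS} and Sisto \cite{Si2} adapted it to geodesics that meet a family of subspaces in a prescribed pattern. Our extension lemma follows their idea, including the use of a non-peripheral axis to fill gaps, but does not rely on their results.

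\subsection{Main results}

Both theorems below are due to Sisto \cite{Si1}. What is new is the proof of the first. Apart from standard facts, it uses only the reduction to flip manifolds of Kapovich and Leeb, which is also the starting point of \cite{Si1}.

\begin{thm}\label{graph}
Let $M,M'$ be non-geometric graph manifolds, possibly with boundary. Then every asymptotic cone of $\pi_1(M)$ is bilipschitz equivalent to every asymptotic cone of $\pi_1(M')$.
\end{thm}

\begin{proof}
The two groups are quasi-isometric to model spaces $X,X'$ as in Subsection \ref{model}. By Propositions \ref{formula} and \ref{iso}, every cone of $X$ is isometric to every cone of $X'$.
\end{proof}

The passage to general $3$-manifolds is the same as in \cite{Si1}. It uses geometrization and two known results.

\begin{enumerate}[(A)]
\item A finitely generated group that is hyperbolic relative to proper subgroups with unique cones has unique cones (\cite[Corollary 1.6]{OS}, see also \cite{Si2}).
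\item Virtually nilpotent groups \cite{Pa}, hyperbolic groups \cite{DP} and groups quasi-isometric to $Sol$ \cite[Section 9]{dC} have unique cones.
\end{enumerate}

\begin{thm}\label{all}
If $M$ is a compact connected orientable $3$-manifold with empty or toral boundary, then $\pi_1(M)$ has unique cones.
\end{thm}

\begin{proof}
A free product is hyperbolic relative to its factors, so by (A) we may take $M$ prime. By Perelman's geometrization theorem (see \cite{AFW}), one of the following holds.
\begin{itemize}
\item $M$ is Seifert fibred. Then $\pi_1(M)$ is virtually nilpotent or quasi-isometric to $H\times\Z$ with $H$ hyperbolic. Cones commute with direct products, so (B) applies.
\item $M$ is a $Sol$ manifold or a closed hyperbolic manifold. Again (B) applies.
\item $M$ is a non-geometric graph manifold. This is Theorem \ref{graph}.
\item $M$ has a cusped hyperbolic piece. Then $\pi_1(M)$ is hyperbolic relative to copies of $\Z^2$ and the groups of its maximal graph submanifolds \cite{Fa,Da,BW}. These have unique cones by the previous cases, so (A) applies.\qedhere
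\end{itemize}
\end{proof}

\section{Background}

\begin{defn}
Let $(X,o)$ be a pointed metric space, $\omega$ a non-principal ultrafilter on $\N$, and $(r_n)$ positive numbers with $\lim_\omega r_n=\infty$. The \emph{asymptotic cone} $X_\omega$ consists of the sequences $(x_n)$ with $\lim_\omega d(o,x_n)/r_n<\infty$. The distance is $\lim_\omega d(x_n,y_n)/r_n$, and sequences at distance $0$ are identified. The \emph{limit} of subsets $A_n\subseteq X$ is the set of points represented by sequences $x_n\in A_n$.
\end{defn}

Quasi-isometries induce bilipschitz equivalences of cones. For groups, a varying basepoint gives no new cones. The words ``almost every'' refer to the ultrafilter, and $\cont$ stands for $2^{\aleph_0}$.

We write $\langle x,y\rangle=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. In a real tree this is $\big|[o,x]\cap[o,y]\big|$, where bars denote length. A point $y$ of the tree is \emph{beyond} $x$ if $x\in[o,y]$. Two subtrees \emph{overlap} if they have more than one common point. For real $t$ of either sign, $[0,t]$ is the interval between $0$ and $t$.

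A cone of a real tree is a complete real tree, in which limits of subtrees are closed subtrees and $[x,y]$ is the limit of $[x_n,y_n]$. We need two more standard facts.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item If the limits of subtrees $A_n$ and $B_n$ of a real tree overlap, then their intersection is the limit of $A_n\cap B_n$.
\item If $S_n$ are non-empty finite sets with $\lim_\omega \# S_n=\infty$, then there are $\cont$ sequences $y_n\in S_n$, any two of which differ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a tree, two segments whose endpoints are $o(r_n)$-close coincide except for a length $o(r_n)$. (b) For $t\in(0,1]$, take the $\lceil t\,\# S_n\rceil$-th element of $S_n$.
\end{proof}

\begin{defn}
A \emph{flip manifold} is a connected manifold glued from finitely many products $\Sigma_i\times S^1$, where $\Sigma_i$ is a compact orientable surface with boundary and $\chi(\Sigma_i)<0$. At least one pair of boundary tori is glued, and each gluing exchanges the two circle factors.
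\end{defn}

\begin{thm}[Kapovich--Leeb \cite{KL}; see also {\cite[Section 2]{BN}}]\label{flip}
The fundamental group of a non-geometric graph manifold is quasi-isometric to that of a flip manifold.
\end{thm}

\section{The horizontal tree}

\subsection{A model for graph manifolds}\label{model}

By Theorem \ref{flip} it is enough to consider a flip manifold $M$. We first replace each $\Sigma_i$ by its usual spine (compare \cite{BE}). Give $\Sigma_i$ a hyperbolic metric whose boundary curves are geodesics of length $1$. It retracts along the perpendiculars to the boundary onto the cut locus $\Gamma_i$, a finite graph with all valences at least $3$. By symmetry, the two boundary arcs that retract onto an edge have equal length, and we give the edge this length. Each boundary curve becomes a locally isometric loop of length $1$ in $\Gamma_i$.

Replace $\Sigma_i\times S^1$ by $\Gamma_i\times\R/\Z$ and each gluing torus by $(\R/\Z)^2\times[0,1]$. Use $\ell^1$ product metrics and locally isometric attaching maps. The result is compact and homotopy equivalent to $M$, so its universal cover $X$, with the path metric, is quasi-isometric to $\pi_1(M)$.

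The space $X$ contains a \emph{vertex space} $X_v=Y_v\times\R$ for each vertex $v$ of the Bass--Serre tree, where the tree $Y_v$ is the universal cover of some $\Gamma_i$. Adjacent vertex spaces are joined by a \emph{slab} $\R^2\times[0,1]$. Choose a root vertex $v_0$. Write $w^-$ for the parent of $w\neq v_0$, and $v\leq w$ if $v$ lies between $v_0$ and $w$. For $w\neq v_0$ there are unit speed geodesics $\g_w\colon\R\to Y_{w^-}$ and $\ell_w\colon\R\to Y_w$ such that the slab joins
\[
(\g_w(s),t)\in X_{w^-}\quad\text{to}\quad(\ell_w(t),s)\in X_w
\]
by a unit segment. We call the $\g_w$ and $\ell_w$ the \emph{marked lines}. Choose a point $o=o_{v_0}\in Y_{v_0}$ and put $o_w=\ell_w(0)$. Working outwards from the root, translate the $\R$-coordinate of each $X_w$ so that $\g_w(0)$ is the point of $\g_w$ closest to $o_{w^-}$.

\begin{defn}
The \emph{horizontal tree} $W\subseteq X$ is the union of the slices $Y_v=Y_v\times\{0\}$ and the unit segments from $\g_w(0)$ to $o_w$. It has basepoint $o$ and its own path metric $d_W$.
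\end{defn}

\begin{lemma}\label{walk}
There is a constant $D$ with the following properties.
\begin{enumerate}[(a)]
\item Two different marked lines intersect in length at most $D$.
\item Given $q\in Y_v$ and $l\geq0$, there is a child $w$ of $v$ such that $\g_w(0)$ is beyond $q$, the segment $[q,\g_w(0)]$ has length in $(l,l+D]$, and this segment meets each marked line in length at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each free group $\pi_1(\Sigma_i)$ fix an element that is not conjugate into a boundary subgroup, and call the axes of its conjugates \emph{auxiliary lines}. The marked and auxiliary lines in $Y_v$ are the axes of distinct maximal cyclic subgroups, which fall into finitely many conjugacy classes. Their pairwise intersections therefore have bounded length, which gives (a).

Both families of lines are non-empty and invariant under a non-abelian free group acting freely and cocompactly. So each component of $Y_v\setminus\{q\}$ contains a line of each family, at uniformly bounded distance from $q$. For (b), move away from $o_v$ to a nearby auxiliary line, follow it for length $l$, and move on, away from $o_v$, to a nearby marked line. This line misses $o_v$, so it is $\g_w$ for a child $w$, and we reach it at $\g_w(0)$.
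\end{proof}

In particular $W$ is coarsely dense in $X$. Indeed, $(q,h)\in X_v$ is within $D$ of some $(\g_w(0),h)$, which is at distance $1$ from $(\ell_w(h),0)\in W$.

Distances in $X$ are computed as follows. For $x=(q,h)\in X_w$ with $w\neq v_0$, let $\ell_w(t)$ be the point of $\ell_w$ closest to $q$, and put
\[
\pi(x)=(\g_w(h),t)\in X_{w^-}.
\]
The two sides of a slab are isometric, so a path gains nothing by crossing a slab and coming back. Hence vertex spaces are isometrically embedded. Since the metrics are $\ell^1$, a path from $x$ that crosses into $X_{w^-}$ can be rerouted through $(\ell_w(t),h)$ and $\pi(x)$ at no cost. Thus
\[
d(x,y)=d(q,\ell_w)+1+d(\pi(x),y)\qquad\text{if } y\in X_u,\ u\not\geq w.
\]
Taking $y=o$ and inducting on the depth of $w$, we get $d(o,(q,h))=d_W(o,q)+|h|$. It follows that
\begin{align}
\langle x,y\rangle_X&=\langle\pi(x),y\rangle_X &&\text{for $x,y$ as above,}\label{pull}\\
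\langle(q,h),(q',h')\rangle_X&=\langle q,q'\rangle_W+\big|[0,h]\cap[0,h']\big| &&\text{in a vertex space.}\label{same}
\end{align}

\subsection{The distance formula}

Fix $\omega$ and $(r_n)$, and let $R$ be the cone of $(W,d_W)$. By the above, the inclusion $W\to X$ induces a $1$-Lipschitz surjection $R\to X_\omega$ that preserves distances from $o$. We denote it by $x\mapsto\bar x$.

Let $\V$ be the set of sequences of vertices $v=(v_n)$ such that $(o_{v_n})$ defines a point $o_v\in R$, two sequences being identified if they agree almost everywhere. The Bass--Serre tree is countable, so $\#\V\leq\cont$. The root, the parent map and the order pass to $\V$ term by term. Taking limits, we obtain marked lines $\g_v,\ell_v\colon\R\to R$ for $v\neq v_0$, and a \emph{block} $Z_v\subseteq R$, the limit of $Y_{v_n}$. The construction of $W$, together with Lemmas \ref{basic}(a) and \ref{walk}, gives the following.

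\begin{enumerate}[(P1)]
\item The closed subtrees $Z_v$, $\ell_v\subseteq Z_v$ and $\g_v\subseteq Z_{v^-}$ contain $o_v=\ell_v(0)=\g_v(0)$ and lie beyond it. Every point of $R$ is $o_v$ for some $v$.
\item Different blocks do not overlap, and neither do different marked lines.
\item For $z\in\V$, the segment $[o,o_z]$ is the union of the segments $I_w=[o_{w^-},o_w]\subseteq Z_{w^-}$ with $v_0<w\leq z$, which follow one another in the order of $w$. If $Z_u$ overlaps $[o,o_z]$, then $u=w^-$ for such a $w$, and the intersection is $I_w$.
\end{enumerate}
From (P1) and (P3) we deduce:
\begin{enumerate}
\item[(P4)] If $\ell_w$ overlaps $[o,o_z]$, then $w<z$. If $\g_w$ does, then $w^-<z$ and $w\not\leq z$.
\end{enumerate}

For each $u\in\V$, declare the lines $\ell_w$ with $w^-=u$, together with $\g_u$ if $u\neq v_0$, to be pairwise \emph{parallel}. In $X$, these are the lines that run alongside the $\R$-factor of $X_u$.

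\begin{prop}\label{formula}
For all $x,y\in R$,
\[
\langle\bar x,\bar y\rangle=\langle x,y\rangle+\sum_{(\alpha,\beta)}\big|\alpha^{-1}[o,x]\cap\beta^{-1}[o,y]\big|,
\]
where $(\alpha,\beta)$ ranges over the ordered pairs of distinct parallel marked lines. Hence $X_\omega$ is determined up to isometry by the pointed tree $R$, the parametrized lines $\g_v,\ell_v$ and the parent map of $\V$.
\end{prop}

\begin{proof}
Write $x=o_u$ and $y=o_w$. By Lemma \ref{walk}(b) with $l=0$, every $v\in\V$ has several children $e$ with $o_e=o_v$. So we may assume that $u$ and $w$ are both at least two generations away from their last common ancestor $c$. Let $c<a<a_1\leq u$ and $c<b<b_1\leq w$ be the first two steps towards them. Let $t$ and $s$ be the parameters of the last points of $[o,x]$ on $\ell_a$ and $\ell_{a_1}$. Define $t',s'$ in the same way for $y,b,b_1$.

Apply $\pi$ repeatedly to $x_n=o_{u_n}$. When the point reaches a vertex space $X_v$, its first coordinate is either $x_n$ itself or lies on the line $\g_e$ at whose origin $[o,x_n]$ leaves $Y_v$. The projection of $\g_e$ to $\ell_v$ has diameter at most $D$. So the $\R$-coordinate of the next iterate is within $D$ of the parameter of the last point of $[o,x_n]$ on $\ell_v$. Therefore the iterates that lie in $X_{c_n}$ converge to $(\g_a(s),t)\in Z_c\times\R$. Likewise $y$ gives $(\g_b(s'),t')$. By \eqref{pull} and \eqref{same},
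\[
\langle\bar x,\bar y\rangle=\langle\g_a(s),\g_b(s')\rangle+\big|[0,t]\cap[0,t']\big|.
\]
The last term is the summand for $(\ell_a,\ell_b)$. We have $[o,\g_a(s)]=[o,o_a]\cup\g_a[0,s]$, and similarly for $b$. As $\g_a$ and $\g_b$ do not overlap,
\[
\langle\g_a(s),\g_b(s')\rangle=\langle o_a,o_b\rangle+\big|\g_a[0,s]\cap[o,o_b]\big|+\big|[o,o_a]\cap\g_b[0,s']\big|.
\]
On the right we may replace $o_a,o_b$ by $x,y$, because the parts of $W$ beyond $o_{a_n}$ and beyond $o_{b_n}$ are disjoint from each other and from $Y_{c_n}$. We get $\langle x,y\rangle$ and the summands for $(\ell_{a_1},\g_a)$ and $(\g_b,\ell_{b_1})$.

All other summands vanish by (P4). A pair $(\ell_e,\ell_f)$ contributes only if the distinct siblings $e,f$ satisfy $e<u$ and $f<w$, which forces $(e,f)=(a,b)$. A pair $(\ell_e,\g_f)$ with $f=e^-$ contributes only if $e<u$, $f^-<w$ and $f\not\leq w$, which forces $(e,f)=(a_1,a)$. The remaining case is symmetric.
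\end{proof}

\subsection{Back and forth}

Let $W',R',\V'$ come from a second flip manifold, an ultrafilter $\omega'$ and scales $(r'_n)$. We use the letters $Y,Z,\g,\ell$ on both sides. For $U\subseteq\V$, let $A(U)$ be the smallest subtree of $R$ that contains $o$ and the lines $\g_u,\ell_u$ for $u\in U\setminus\{v_0\}$. The same notation applies in $R'$.

\begin{defn}\label{partial}
Let $U\subseteq\V$ and $U'\subseteq\V'$ contain the roots and be closed under taking parents. Put $A=A(U)$ and $A'=A(U')$. A \emph{partial isomorphism} is a bijection $\psi\colon U\to U'$ preserving the root and parents, together with a pointed isometry $\phi\colon A\to A'$, such that:
\begin{enumerate}
\item $\phi\circ\g_u=\g_{\psi(u)}$ and $\phi\circ\ell_u=\ell_{\psi(u)}$ for $u\in U\setminus\{v_0\}$;
\item $\phi(A\cap Z_u)=A'\cap Z_{\psi(u)}$ for $u\in U$;
\item if $Z_w$ or $\g_w$ overlaps $A$ then $w\in U$, and likewise for $A'$ and $U'$.
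\end{enumerate}
\end{defn}

\begin{lemma}\label{extend}
If $\#U<\cont$ and $z\in\V\setminus U$, then a partial isomorphism defined on $U$ extends to one defined on $U\cup N$, for some countable set $N$ containing $z$.
\end{lemma}

\begin{proof}
Extend $\phi$ to the closures $\overline A\to\overline{A'}$. Note that $y\in\overline A$ implies $[o,y)\subseteq A$. Write $[o,o_z]\cap\overline A=[o,p]$, and put $\sigma=[p,o_z]$ and $p'=\phi(p)$. We record how $\sigma$ passes through lines and blocks, and reproduce this pattern in an unused direction at $p'$.

\smallskip
\emph{Step 1: the pattern.}
For each $q$ in a countable dense subset $Q$ of $\sigma\setminus\{p\}$, choose $w_q\leq z$ with $q\in I_{w_q}$. Let $N_0$ consist of $z$, the $w_q$, and all $w$ such that $\g_w$ overlaps $\sigma$. This set is countable by (P2), and it misses $U$ by the definition of $p$. Let $N$ consist of $N_0$ and those iterated parents of its elements that are not in $U$. By (P4), $w^-<z$ for all $w\in N$. We claim that every $w\in N$ satisfies:
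\begin{enumerate}[(a)]
\item $o_w\in\sigma$;
\item $u<w$ whenever $u\in U$ and $u\leq z$.
\end{enumerate}
Claim (a) is clear for $z$ and the $w_q$. For the rest of $N_0$ it holds because $\g_w$ does not overlap $[o,p]$, by (3). It passes from $w$ to a parent $w^-\notin U$, because $I_w\subseteq Z_{w^-}$ does not overlap $[o,p]$ either. In (b) we have $o_u\in[o,p]$, so (P3) gives the claim for $N_0$, and it clearly passes to parents outside $U$.

By (b), at most one $v\in U$ is the parent of some $w\in N$. If there is such a $v$, then $p\in I_w\subseteq Z_v$. Put $v'=\psi(v)$, so that $p'\in Z_{v'}$ by (2) and continuity. If there is no such $v$, choose any $v'\in\V'$ with $p'\in Z_{v'}$.

For $w\in N$, let $\lambda_w=\ell_w$ if $w\leq z$, and $\lambda_w=\g_w$ otherwise. By (P4), the other line of $w$ does not overlap $\sigma$. Write $\lambda_w\cap\sigma=\lambda_w[0,t_w]$ and call this segment, which may be a point, the \emph{run} of $w$. Order the elements of $N$ by their parents, and order siblings by the position of $o_w$ on $\sigma$. Among siblings with parent $u$, those that are not $\leq z$ have non-degenerate runs in $Z_u$, which overlap neither each other nor $\ell_u$, and a sibling that is $\leq z$ comes after them. So by (P3) the order is linear, it ends with $z$, and the runs follow one another along $\sigma$ in this order. Moreover:
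\begin{itemize}
\item[$(*)$] the parent of $w\in N$ is the last element of $N$ that precedes $w$ and is $\leq z$, or is $v$ if no element preceding $w$ is $\leq z$.
\end{itemize}

\smallskip
\emph{Step 2: copying the pattern.}
Put $k_n=\lceil\sqrt{r'_n}\,\rceil$. Choose sets $F_n\subseteq N$ of size at most $k_n$, all containing $z$, such that each $w\in N$ lies in almost every $F_n$. Represent $p'$ by points $p_n\in Y_{v'_n}$, and pick $y_n\in Y_{v'_n}$ beyond $p_n$ at distance $k_n$ from it. Build a path in $W'$ that goes from $p_n$ to $y_n$ and then makes two moves for each $w\in F_n$, in order.
\begin{itemize}
\item Let $g$ be the distance to $o_w$ from the end of the run of the previous element of $F_n$, or from $p$ if $w$ is the first. If the path is currently in $Y_u$, use Lemma \ref{walk}(b) with $l=gr'_n$ to walk to $\g_{w_n}(0)$, for a child $w_n$ of $u$.
\item If $w\leq z$, cross to $o_{w_n}$ and follow $\ell_{w_n}$ to the parameter $t_wr'_n$. Otherwise follow $\g_{w_n}$ to that parameter.
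\end{itemize}
Every move leads away from the basepoint. So the path is the segment $[p_n,o_{z_n}]$, and the vertices $w_n$ are distinct. Also
\[
d_{W'}(p_n,o_{w_n})=r'_n\,d(p,o_w)+O(k_n).
\]
Put $w'=(w_n)\in\V'$, $N'=\{w':w\in N\}$ and $\sigma'=[p',o_{z'}]$. Then there is an isometry $\theta\colon\sigma\to\sigma'$ with $\theta(p)=p'$ and $\theta(o_w)=o_{w'}$. The map $w\mapsto w'$ is injective on $N$, and $w\leq z$ implies $w'\leq z'$. By $(*)$, the parent of $w'$ is $(w^-)'$. We check that $\sigma'$ meets lines and blocks exactly as $\sigma$ does.

\emph{Lines.} Let $\lambda_{w'}$ be the line of $w'$ of the same kind as $\lambda_w$. By Lemma \ref{walk}, a marked line of $W'$ meets the $n$-th path in length $O(k_n)$, apart from the run made along that line, if there is one. Hence $\lambda_{w'}\cap\sigma'=\lambda_{w'}[0,t_w]$. No other marked line overlaps $\sigma'$. Indeed, for some $\epsilon>0$ and almost every $n$, an overlapping line carries the run of some $w\in F_n$ with $|t_w|>\epsilon$. There are only finitely many such $w$ in $N$, so one of them occurs for almost every $n$.

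\emph{Blocks.} For $w\in N$ with $w\leq z$, the map $\theta$ takes $I_w\cap\sigma$ onto $I_{w'}\cap\sigma'$. Suppose that a block overlaps $\sigma'$. By (P3) it is $Z_{e^-}$ for some $e\leq z'$, and it meets $\sigma'$ in $I_e\cap\sigma'$. The interior of this segment contains $\theta(q)$ for some $q\in Q$. Since $\theta(q)\in I_{w'_q}$ and the segments in (P3) follow one another, $e=w'_q$. In the same way, every block overlapping $\sigma$ is some $Z_{w_q^-}$, and meets $\sigma$ in $I_{w_q}\cap\sigma$. Thus $u\mapsto u'$ matches the blocks overlapping $\sigma$ with those overlapping $\sigma'$, and $\theta(Z_u\cap\sigma)=Z_{u'}\cap\sigma'$ for these blocks.

\smallskip
\emph{Step 3: attaching the copy.}
The trees $Y_u$ have bounded edge lengths and valences at least $3$, so the number of choices for $y_n$ tends to infinity along $\omega'$. Lemma \ref{basic}(b) gives $\cont$ sequences $(y_n)$ that pairwise differ almost everywhere. The parts of $W'$ beyond different choices of $y_n$ are disjoint. So the resulting sets $N'$ are pairwise disjoint, and the resulting segments $\sigma'$ pairwise meet only in $p'$. Now $\#U'<\cont$, and $A'$ is covered by fewer than $\cont$ rays from the basepoint, each of which overlaps at most one of these segments. We may therefore choose the copy so that $N'\cap U'=\emptyset$ and $\sigma'$ does not overlap $A'$. Extend $\psi$ by $w\mapsto w'$.

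Let $B$ be the union of $\sigma$ and the lines $\g_w,\ell_w$ for $w\in N$, and define $B'$ likewise. By (P2), $B$ and $B'$ are obtained from $\sigma$ and $\sigma'$ by attaching disjoint open rays, two for each line. By Step 2 the attaching points correspond under $\theta$. So $\theta$ extends to an isometry $B\to B'$ that respects the parametrized lines. Neither $\sigma$ nor, by (3), any of these lines overlaps $A$, so $\overline A\cap B=\{p\}$. Similarly $\overline{A'}\cap B'=\{p'\}$. Hence $\phi$ and $\theta$ combine to an isometry
\[
A(U\cup N)=A\cup B\longrightarrow A'\cup B'=A(U'\cup N')
\]
that satisfies (1).

By (P1), a point $y\neq o_u$ of $A\cup B$ that lies in $Z_u$ or $\g_u$ is the end of a non-degenerate segment of that block or line contained in $A\cup\{p\}$, in $\sigma$, or in a new line. The same holds in $R'$. So (2) and (3) can be checked on these three kinds of segments. For the first kind they hold by assumption and continuity, and for the second by Step 2. For the third they hold by (P1) and (P2), since $\g_w\subseteq Z_{w^-}$ and $\ell_w\subseteq Z_w$ overlap no other block or marked line.
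\end{proof}

\begin{prop}\label{iso}
There are a bijection $\psi\colon\V\to\V'$ preserving the root and parents, and a pointed isometry $\phi\colon R\to R'$, such that $\phi\circ\g_v=\g_{\psi(v)}$ and $\phi\circ\ell_v=\ell_{\psi(v)}$ for all $v\neq v_0$.
\end{prop}

\begin{proof}
List the elements of $\V$ and of $\V'$ using the ordinals $\xi<\cont$. Start from the partial isomorphism that matches only the roots. At stage $\xi$, apply Lemma \ref{extend} to the current partial isomorphism and then to its inverse, so as to include the $\xi$-th elements of both lists. At limit stages take unions, which preserves Definition \ref{partial}. The lemma always applies, because at stage $\xi$ the domain has at most $\#\xi+\aleph_0<\cont$ elements. In the end $U=\V$ and $U'=\V'$, so $A=R$ and $A'=R'$ by (P1).
\end{proof}

\end{document}
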